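\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\hat\widehat
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Priority sampling analyzed one item at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a large collection of weighted items, priority sampling keeps $k$ items
and gives them adjusted weights, from which the weight of any subset can be
estimated. Duffield, Lund, and Thorup proved that a product of at most $k$
distinct estimates has the product of the true weights as its mean. Thus the
estimates are unbiased and, for $k\ge2$, uncorrelated.

We prove this theorem in a few lines, never handling more than one item at a
time. Deleting a sampled item leaves a priority sample of size $k-1$ of the
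other items, with unchanged estimates. The product formula is therefore just
the unbiasedness of a single estimate, used repeatedly. No joint inclusion
probability is needed.

The same step shows that the total variance is the expected sum of the squared
priorities of the discarded items. From this we get a one-page proof of the
near-optimality conjectured by the same authors and established by Szegedy: for
every weight sequence, $k+1$ priority samples have no more total variance than
any unbiased scheme with $k$ samples. The previous simple analysis of priority
sampling reached only weaker bounds.
\end{abstract}

\section{Introduction}
Suppose that we can store only a few items from a weighted data set, and that we
will afterwards be asked for the weights of subsets that we could not foresee.
The priority sampling of Duffield, Lund, and Thorup \cite{DLT} solves this
problem with a sample of fixed size. Its estimates depend on each other through
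a common random threshold, yet they are unbiased, uncorrelated, and almost
optimal. We derive all three properties from one observation about deleting an
item. The proofs use no outside results.

\subsection{Priority Sampling}
The items $i\in[n]=\{0,\dots,n-1\}$ have weights $w_i>0$. Item $i$ receives the
\emph{priority} $q_i=w_i/\alpha_i$, with the $\alpha_i$ independent and uniform
in $(0,1)$. Ties have probability zero and are ignored. For an integer $k\ge0$,
the \emph{sample} $S$ holds the $k$ items with the highest priorities, and the
\emph{threshold} $\tau$ is the next highest priority. If $k\ge n$, we keep all
items and put $\tau=0$. The estimates are
\[
\hat w_i=\max\{w_i,\tau\}\,\one[i\in S].
\]
The main theorem of \cite{DLT}, in its most general form, is the following.

\begin{theorem}[Duffield, Lund, and Thorup]\label{thm:prod}
For every $I\subseteq[n]$ with $|I|\le k$,
\begin{equation}\label{eq:prod}
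\E\Big[\prod_{i\in I}\hat w_i\Big]=\prod_{i\in I}w_i .
\end{equation}
\end{theorem}

The case $|I|=1$ is unbiasedness, which extends to all subset sums by linearity.
The case $|I|=2$ is zero covariance. The bound on $|I|$ is necessary, as a
product of more than $k$ distinct estimates is always zero.

The \emph{total variance} of a scheme is the sum of the variances of its $n$
estimates. We also prove the two conjectures of \cite{DLT} about this quantity.
Both are contained in the next statement.

\begin{theorem}[Szegedy \cite{Sze}]\label{thm:opt}
Let $k\ge1$ be an integer, and let $Y_0,\dots,Y_{n-1}$ be any random variables
with $\E[Y_i]=w_i$ and $\sum_i\Pr[Y_i\ne0]\le k$. Then a priority sample of size
$k+1$ has total variance at most $\sum_i\Var[Y_i]$.
\end{theorem}

\subsection{Relation to earlier proofs}
\paragraph{Unbiasedness and covariance}
In \cite{DLT}, unbiasedness is proved by fixing all priorities but one. We keep
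that calculation and claim nothing new for $|I|=1$. For larger $I$, the 2005
paper introduces a second threshold, the $(k-|I|+1)$th highest priority outside
$I$. It combines an induction with a case analysis comparing the weights in $I$
with this threshold.

The simplest later proofs that we know avoid the induction and the case analysis
but keep the second threshold. They show that all of $I$ is sampled exactly when
all of $I$ beats it, identify it with $\tau$ on that event, and compute the joint
conditional probability of the event. See Daliri, Freire, Musco, Santos, and
Zhang \cite[Appendix A]{DFMSZ} for pairs, and Jolly and Xavier \cite{JX} for
general sets under exponential ranks. This is the rank conditioning method of
Cohen and Kaplan \cite{CK}. There is also a martingale proof by Ahmed, Duffield,
Willke, and Rossi \cite{ADWR}.

Our proof omits all three of these steps. We let the sample size decrease along
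with $|I|$, so the one-item calculation is the entire induction step. The closest
earlier idea is due to Ting \cite{Tin}. Within a general theory of recalibrated
thresholds, he checks substitutability one item at a time, and for sequential
rules he integrates out one priority at a time. The known proofs of
Theorem~\ref{thm:prod} are already short, so here we save an argument rather than
pages.

\paragraph{Near-optimality}
The saving is much larger for Theorem~\ref{thm:opt}. Szegedy's proof rests on an
explicit integral formula and several pages of calculation. Daliri et al.\
\cite{DFMSZ} give a short proof that $k+1$ priority samples have total variance
at most $W^2/k$, where $W=\sum_iw_i$. They also refine this bound, but point out
that their approach does not recover Theorem~\ref{thm:opt}. We borrow their idea
of controlling the threshold through the unbiasedness of a sample that is smaller
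by one. What lets us reach the full theorem is the variance formula in
Lemma~\ref{lem:var}, whose second form we have not seen before, together with the
pointwise inequality \eqref{eq:pointwise}.

\subsection{Outline of the Paper}
Section~\ref{sec:unbias} opens with the complete proof of Theorem~\ref{thm:prod}
and then treats variance. Section~\ref{sec:thr} bounds the total variance of any
unbiased scheme from below. Section~\ref{sec:opt} shows that priority sampling
meets this bound with one extra sample. We write $x^+=\max\{x,0\}$.

\section{Unbiased products by deleting an item}\label{sec:unbias}
Let $k\ge1$ and fix an item $i$. Using the same priorities, take a priority sample
of size $k-1$ from the other items. Call it $S'$, with threshold $\tau'$ and
estimates $\hat w'_j$. None of these depends on $\alpha_i$.

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Insert $i$ into the list of the other items, sorted by priority. If $q_i<\tau'$,
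then $k$ items precede it and it is not sampled. If $q_i>\tau'$, then
$S=S'\cup\{i\}$ and $\tau=\tau'$, so $\hat w_j=\hat w'_j$ for all $j\ne i$. Hence,
for $I\ni i$,
\begin{equation}\label{eq:delete}
\hat w_i=\max\{w_i,\tau'\}\,\one[q_i>\tau']
\qquad\text{and}\qquad
\prod_{j\in I}\hat w_j=\hat w_i\prod_{j\in I\setminus\{i\}}\hat w'_j .
\end{equation}
Over the choice of $\alpha_i$ alone, $q_i>\tau'$ has probability
$w_i/\max\{w_i,\tau'\}$, so $\hat w_i$ has mean $w_i$. Therefore
\[
\E\Big[\prod_{j\in I}\hat w_j\Big]
=w_i\,\E\Big[\prod_{j\in I\setminus\{i\}}\hat w'_j\Big].
\]
The last product has $|I|-1\le k-1$ factors and comes from a priority sample of
size $k-1$. Induction on $|I|$, starting from the empty product, gives
\eqref{eq:prod}.
\end{proof}

\subsection{Zero weights}
An item of weight zero has priority zero. It can be sampled only if $\tau=0$, so
its estimate is always zero. By our convention for $k\ge n$, removing it changes
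neither $\tau$ nor any other estimate. Thus both theorems extend to nonnegative
weights, with ties at zero broken arbitrarily.

\subsection{The variance of one item}
An unbiased variance estimator needs no further conditioning. As in \cite{ADWR},
write it as $\hat v_i=\hat w_i(\hat w_i-w_i)$. Since $\E[\hat w_i]=w_i$,
\begin{equation}\label{eq:vhat}
\E[\hat v_i]=\E[\hat w_i^2]-w_i^2=\Var[\hat w_i].
\end{equation}
For $i\in S$ we have $\hat v_i=\tau(\tau-w_i)^+$, and otherwise $\hat v_i=0$. This
is the estimator analyzed in \cite{DLT}.\footnote{Its displayed definition in the
2005 version has an extra factor $w_i$, which the calculation there does not use.}

The variance can also be read off from what the sample throws away.

\begin{lemma}\label{lem:var}
For $k\ge1$, and with $\tau'$ as above,
\[
\Var[\hat w_i]=\E\big[w_i(\tau'-w_i)^+\big]=\E\big[q_i^2\,\one[i\notin S]\big].
\]
\end{lemma}
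\begin{proof}
Fix all $\alpha_j$ with $j\ne i$. By \eqref{eq:delete}, the mean of
$\hat w_i^2-w_i^2$ is $w_i\max\{w_i,\tau'\}-w_i^2=w_i(\tau'-w_i)^+$. The priority
$q_i$ has density $w_i/x^2$ for $x>w_i$, so the mean of $q_i^2\,\one[q_i<\tau']$
is also
\[
\int_{w_i}^{\max\{w_i,\tau'\}}x^2\,\frac{w_i}{x^2}\,dx=w_i(\tau'-w_i)^+ .
\]
Now average over the other $\alpha_j$.
\end{proof}

\subsection{The variance of a subset}
For $k\ge2$ the covariances vanish by Theorem~\ref{thm:prod}. Hence
\eqref{eq:vhat} gives, for every $I\subseteq[n]$,
\[
\Var\Big[\sum_{i\in I}\hat w_i\Big]=\sum_{i\in I}\Var[\hat w_i]
=\E\Big[\sum_{i\in I\cap S}\hat v_i\Big].
\]
If $k=1<n$ and $I\ne\emptyset$, all three quantities are infinite. Indeed, $\tau'$
is then the highest of the other priorities, and every priority has infinite
mean. So each $\hat w_i$ has infinite second moment by Lemma~\ref{lem:var}, and so
does any nonempty sum of these nonnegative estimates.

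\section{The fixed threshold benchmark}\label{sec:thr}
Let $1\le k<n$. By continuity there is a $t>0$ with $\sum_i\min\{1,w_i/t\}=k$.
Call item $i$ \emph{light} if $w_i<t$ and \emph{heavy} otherwise. Let $L$ be the
set of light items and $U$ their total weight. Let $h$ be the number of heavy
items, and put $m=k-h$. The equation for $t$ says that
\begin{equation}\label{eq:U}
U=mt .
\end{equation}
As $k<n$, some item is light, so $m$ is a positive integer. Define
\[
B=\sum_{i\in L}w_i(t-w_i)=tU-\sum_{i\in L}w_i^2 .
\]
This is the total variance of threshold sampling \cite{THR}, which uses the
estimates $\max\{w_i,t\}\,\one[q_i>t]$ and keeps $k$ items on average. It is known
from \cite{THR,DLT} that no unbiased scheme does better. For completeness, here is
a compact form of their Lagrangian argument.

\begin{lemma}\label{lem:lower}
If $\E[Y_i]=w_i$ for all $i$ and $\sum_i\Pr[Y_i\ne0]\le k$, then
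$\sum_i\Var[Y_i]\ge B$.
\end{lemma}
\begin{proof}
For a light item we use $Y_i^2+t^2\,\one[Y_i\ne0]\ge2tY_i$. For a heavy item we
use $(Y_i-w_i)^2+t^2\,\one[Y_i\ne0]\ge t^2$. Taking means, we see that
$\Var[Y_i]+t^2\Pr[Y_i\ne0]$ is at least $2tw_i-w_i^2$ in the first case and at
least $t^2$ in the second. Summing and using \eqref{eq:U},
\[
\sum_i\Var[Y_i]\ \ge\ 2tU-\sum_{i\in L}w_i^2+ht^2-kt^2\ =\ B. \qedhere
\]
\end{proof}

\section{Near-optimality of priority sampling}\label{sec:opt}
Write $V_r(J)$ for the total variance of a priority sample of size $r\ge1$ from
the item set $J$. Summing Lemma~\ref{lem:var} over the items gives, for
$r\le|J|$,
\begin{equation}\label{eq:discard}
V_r(J)=\E\big[\text{sum of the squares of the $|J|-r$ lowest priorities in $J$}\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
If $k+1\ge n$, the priority sample keeps everything and has no variance. Otherwise
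we use the notation of Section~\ref{sec:thr}. By Lemma~\ref{lem:lower}, it is
enough to show
\[
V_{k+1}([n])\ \le\ V_{m+1}(L)\ \le\ B .
\]

\emph{First inequality.} Both samples discard the same number of items, since
$|L|-(m+1)=n-(k+1)$. The lowest priorities in $[n]$ are, term by term, no higher
than the lowest priorities in the subset $L$. Now apply \eqref{eq:discard}.

\emph{Second inequality.} Take a priority sample of size $m$ from $L$, with
threshold $\sigma$ and estimates $\widetilde w_i$. In Lemma~\ref{lem:var}, applied
to the sample of size $m+1$ from $L$, the number $\tau'$ is the $(m+1)$th highest
priority in $L\setminus\{i\}$. This is at most $\sigma$, the $(m+1)$th highest in
$L$. Hence
\[
V_{m+1}(L)\ \le\ \E\Big[\sum_{i\in L}w_i\max\{w_i,\sigma\}\Big]-\sum_{i\in L}w_i^2 .
\]
Using $U=mt$ and $w_i<t$, we have for every outcome
\begin{equation}\label{eq:pointwise}
\sum_{i\in L}w_i\max\{w_i,\sigma\}
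=U\sigma+\sum_{i\in L}w_i(w_i-\sigma)^+
\le t\Big(m\sigma+\sum_{i\in L}(w_i-\sigma)^+\Big)
=t\sum_{i\in L}\widetilde w_i .
\end{equation}
The last equality holds because each of the $m$ sampled items has estimate
$\sigma+(w_i-\sigma)^+$, while each discarded item has $w_i<q_i\le\sigma$. By
Theorem~\ref{thm:prod}, the right side of \eqref{eq:pointwise} has mean $tU$. Thus
$V_{m+1}(L)\le tU-\sum_{i\in L}w_i^2=B$.
\end{proof}

The definition of $t$ gives $t\le W/k$, so $B\le W^2/k$. This recovers the bound
$V_{k+1}([n])\le W^2/k$ of \cite{Sze,DFMSZ}. In particular, all variances are
finite once at least two items are sampled.

\section{Conclusions}
Deleting a sampled item from a priority sample leaves a smaller priority sample.
With one average over that item's random number, this yields unbiasedness, the
product formula, and an exact expression for the variance. In that expression the
heavy items can be removed by inspection, and near-optimality then follows from
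unbiasedness.

\begin{thebibliography}{9}

\bibitem{ADWR} N.K. Ahmed, N. Duffield, T.L. Willke, R.A. Rossi,
``On sampling from massive graph streams'', arXiv:1703.02625, 2017.

\bibitem{CK} E. Cohen, H. Kaplan,
``Sketch-based estimation of subpopulation-weight'', arXiv:0802.3448, 2008.

\bibitem{DFMSZ} M. Daliri, J. Freire, C. Musco, A. Santos, H. Zhang,
``Simple analysis of priority sampling'', arXiv:2308.05907, 2023.

\bibitem{THR} N. Duffield, C. Lund, M. Thorup,
``Learn more, sample less: control of volume and variance in network
measurement'', \emph{IEEE Transactions on Information Theory} 51(5):1756--1775,
2005.

\bibitem{DLT} N. Duffield, C. Lund, M. Thorup,
``Priority sampling estimating arbitrary subset sums'', arXiv:cs/0509026, 2005.
Journal version: ``Priority sampling for estimation of arbitrary subset sums'',
\emph{Journal of the ACM} 54(6), 2007.

\bibitem{JX} M. Jolly, M. Xavier,
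``Rank-conditioned sample reuse for the Plackett--Luce best-of-$K$ objective'',
arXiv:2607.11146, 2026.

\bibitem{Sze} M. Szegedy,
``The DLT priority sampling is essentially optimal'', Proc.\ 38th ACM Symposium on
Theory of Computing (STOC), pp.\ 150--158, 2006. Preliminary version: ECCC report
TR05-001.

\bibitem{Tin} D. Ting,
``Adaptive threshold sampling'', Proc.\ ACM SIGMOD, 2022. arXiv:1708.04970.

\end{thebibliography}
\end{document}
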